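\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vph}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dxdt}{\,{\rm d}x{\rm d}t}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\Ov}[1]{\overline{#1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
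\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Heat conducting fluid in a moving Lipschitz domain:\\ solutions with exact energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes-Fourier system in a thermally insulated container whose walls move in a prescribed way and allow full slip. We prove the existence of a variational solution which satisfies the total energy balance as an \emph{equality}. The container and its velocity need only be Lipschitz. For the usual cubic heat conductivity, the shear viscosity may grow like any power $\alpha\in(\frac25,1]$ of the temperature. If the walls are piecewise $C^{1,1}$, with arbitrary angles at edges and vertices, or if the conductivity grows like a power greater than five, the viscosity need not grow at all.
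\end{abstract}

\section{Introduction}\label{i}

A gas compressed by a piston is the basic example of a fluid in a time dependent domain. Its container has edges, and its energy changes exactly by the work of the piston. The existence theory available for prescribed moving domains assumes smooth walls and allows energy to be lost. Our aim is to remove both restrictions, and also to relax the growth required of the viscosity.

The density $\vr$, the velocity $\vu$ and the temperature $\vt$ obey
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p=\Div\tS,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\Big(\frac{\mathbf q}{\vt}\Big)\geq\sigma:=\frac1\vt\Big(\tS:\Grad\vu-\frac{\mathbf q\cdot\Grad\vt}{\vt}\Big),\label{i3}\\
\frac{\rm d}{{\rm d}t}\int_{\Omega_t}\Big(\frac12\vr|\vu|^2+\vr e\Big)\dx=\int_{\Gamma_t}(\tS-p\tI)\vn\cdot\vV\dd S_x.\label{i4}
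\end{gather}
Here $p$, $e$, $s$ are the pressure, the internal energy and the entropy, $\tS$ is the viscous stress and $\mathbf q$ the heat flux. The domain is carried by the flow $\mathbf X$ of a given field $\vV$:
\[
\partial_t\mathbf X=\vV(t,\mathbf X),\quad \mathbf X(0,x)=x,\quad \Omega_t=\mathbf X(t,\Omega_0)\subset\R^3,\quad \Gamma_t=\partial\Omega_t,\quad Q_T=\bigcup_{0<t<T}\{t\}\times\Omega_t .
\]
With $\vn$ the outer normal, the boundary conditions are
\begin{equation}\label{i5}
(\vu-\vV)\cdot\vn=0,\qquad [\tS\vn]\times\vn=0,\qquad \mathbf q\cdot\vn=0\qquad\text{on }\Gamma_t .
\end{equation}

On a \emph{fixed} domain of class $C^{2+\nu}$, Feireisl and Novotn\'y \cite{FN}, building on \cite{Li,Fe}, obtained solutions with energy equality when the shear viscosity behaves like $1+\vt^\alpha$, $\frac25<\alpha\le1$. Fixed Lipschitz domains were treated in \cite{Po,BFLMY} with Dirichlet conditions for the velocity.

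For \emph{moving} domains with slip, the barotropic problem was solved in \cite{FKNNS}. A formulation by the thermal energy equation, with constant viscosities and a pressure affine in $\vt$, was treated in \cite{KMNW1}. The closest result to ours is that of Kreml, M\'acha, Ne\v casov\'a and Wr\'oblewska-Kami\'nska \cite{KMNW}. They solve \eqref{i1}--\eqref{i5} with \eqref{i4} weakened to an inequality, for $\alpha=1$, $\Omega_0\in C^{2+\nu}$ and $\vV\in C^1([0,T];C^3_c)$, and they expect an extension to $\alpha>\frac25$. The same regularity and the same viscosity are assumed in \cite{BHN}, where the boundary temperature is prescribed. For heat conducting fluids coupled to elastic shells see \cite{BS,MMNRT}. In \cite{BS} an energy equality is proved for the coupled system, with the no-slip condition and a pressure exponent above $\frac{12}7$.

Theorem \ref{Tm} below gives \eqref{i4} as an equality, for Lipschitz domains and Lipschitz $\vV$, in the whole range $\alpha>\frac25$. For piecewise $C^{1,1}$ walls it covers every $\alpha\in[0,1]$, in particular constant viscosity. To our knowledge both statements are new for the slip condition even when $\vV=0$. The proof consists of the following steps.

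\begin{enumerate}
\item We approximate the domain by level sets of its mollified characteristic function. In general, slip conditions are unstable under perturbations of the boundary \cite{BFNW}. For this particular approximation a commutator estimate in the spirit of \cite{DL} shows that no tangential test function is lost.

\item On the smooth domains we use the theorem of \cite{KMNW}. Whenever a solution has lost a given amount of energy, we return this amount as heat and restart. Since the entropy is bounded, finitely many restarts suffice. Restarting procedures of this kind are known for dissipative solutions of the Euler system \cite{FJL,FLY}.

\item We show that energy does not concentrate, even at the wall. We test the equations by gradients of convex functions of $(t,x)$ coming from optimal transport. This idea is due to Serre \cite{Se}. It has recently been adapted to viscous barotropic flows on the torus by Hong, Peng and Zhu \cite{HPZ}, see also \cite{Pre}, and we claim no novelty for the interior mechanism. What we add is an estimate up to a moving boundary with edges and vertices.

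\item We pass to the limit by the methods of \cite{Li,Fe,FN}. A pointwise bound on the variance of the pressure lets us do so for continuous viscosities whose upper and lower growth rates differ.
\end{enumerate}

Section \ref{m} contains the hypotheses and the main theorem. Approximate solutions are constructed in Section \ref{p}. Section \ref{d} is devoted to the density estimates and Section \ref{s} to the limits. The case which remains open is described in Section \ref{disc}.

\section{Preliminaries}\label{m}

\subsection{Hypotheses}\label{hyp}

\paragraph{The domain.} Let $\Omega_0$ be a bounded domain, let $\vV$ be bounded and Lipschitz on $[0,\infty)\times\R^3$, and put $\Sigma=\bigcup_{t\ge0}\{t\}\times\Gamma_t$. We assume that near each point of $\Sigma$, after a rotation of the $x$-coordinates,
\begin{equation}\label{graph}
x\in\Omega_t\iff x_3<f(t,x_1,x_2)\qquad\text{with a Lipschitz function } f .
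\end{equation}
This is automatic if $\Omega_0$ is Lipschitz and $\Grad\vV$ is continuous, because the $C^1$ diffeomorphism $(t,x)\mapsto(t,\mathbf X(t,x))$ preserves the local cone condition.

We call the moving domain \emph{piecewise $C^{1,1}$} if, in addition, $\Grad\vV$ is Lipschitz in $x$ uniformly in $t$, and each point of $\Gamma_0$ has a neighbourhood $U$ and a $C^{1,1}$ diffeomorphism $Y_0$ defined on $U$ such that $Y_0(\Gamma_0\cap U)$ lies in finitely many planes through the origin. Examples of such $\Omega_0$ are $C^{1,1}$ domains, cylinders with flat ends, and all Lipschitz polyhedra, convex or not.

\paragraph{Transport coefficients.} We take
\[
\tS=\mu(\vt)\tD\vu+\eta(\vt)\Div\vu\,\tI,\qquad \tD\vu=\Grad\vu+\Grad^t\vu-\tfrac23\Div\vu\,\tI,\qquad \mathbf q=-\kappa(\vt)\Grad\vt .
\]
The functions $\mu,\eta,\kappa$ are continuous on $[0,\infty)$. For some $\alpha\in[0,1]$, $m\geq3$ and positive constants they satisfy
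\begin{equation}\label{coef}
\underline\mu(1+\vt)^\alpha\le\mu\le\Ov\mu(1+\vt),\qquad 0\le\eta\le\Ov\eta(1+\vt),\qquad \underline\kappa(1+\vt)^m\le\kappa\le\Ov\kappa(1+\vt)^m .
\end{equation}

\paragraph{State equations.} These are the same as in \cite{FN,KMNW}. With $a>0$,
\[
p=p_M(\vr,\vt)+\tfrac a3\vt^4,\qquad \vr e=\vr e_M(\vr,\vt)+a\vt^4,\qquad \vr s=\vr s_M(\vr,\vt)+\tfrac43a\vt^3 .
\]
For $\vr,\vt>0$ these functions are $C^1$, Gibbs' relation $\vt Ds=De+pD(1/\vr)$ holds, and
\begin{equation}\label{stab}
\partial_\vr p_M>0,\qquad 0<\partial_\vt e_M\le c,\qquad \lim_{\vt\to0}e_M(\vr,\vt)>0,\qquad |\vr\,\partial_\vr e_M|\le c\,e_M .
\end{equation}
Put $Z=\vr\vt^{-3/2}$. There are $0<\underline Z<\Ov Z$ and $P\in C^1[0,\infty)$ with $P(0)=0$, $P'(0)>0$, such that
\begin{equation}\label{PZ}
p_M=\vt^{5/2}P(Z)\ \text{ if }Z\le\underline Z\text{ or }Z>\Ov Z,\qquad p_M=\tfrac23\vr e_M\ \text{ if }Z>\Ov Z .
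\end{equation}

We use the following known consequences, see \cite[Section 3.2]{FN} or \cite[Section 3.2]{KMNW}:
\begin{equation}\label{growth}
c^{-1}\vr^{5/3}\le p_M,\ \vr e_M\le c(\vr^{5/3}+\vr\vt),\qquad |s_M|\le c(1+|\log\vr|+|\log\vt|).
\end{equation}
In particular $p$, $\vr e$, $\vr s$ extend continuously to $\vr=0$. By Gibbs' relation $s_M$ increases strictly with $\vt$, and it depends only on $Z$ when $Z>\Ov Z$. Hence
\begin{equation}\label{sinf}
s_\infty<s_M\le c(1+|\log\vr|+\log^+\vt),
\end{equation}
where $s_\infty=\lim_{\vt\to0}s_M(\vr,\vt)\in[-\infty,\infty)$ does not depend on $\vr$. Finally, for $Z>\Ov Z$ we get from \eqref{PZ} that $\vr\,\partial_\vr p_M=\frac53p_M-\frac49\vr\vt\,\partial_\vt e_M$. Thus $\partial_\vr p\ge c^{-1}\vr^{2/3}$ once $Z$ is large enough. Since $p$ increases with $\vr$ everywhere,
\begin{equation}\label{modulus}
|z-y|\le c\big(\vt^{3/2}+|p(z,\vt)-p(y,\vt)|^{3/5}\big)\qquad\text{for all }y,z\ge0,\ \vt>0 .
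\end{equation}

\paragraph{Initial data.} On $\Omega_0$ we assume $\vr_0\ge0$, $\vr_0\not\equiv0$, $\vt_0>0$, $(\vr\vu)_0=0$ on $\{\vr_0=0\}$, and
\begin{equation}\label{data}
\frac{|(\vr\vu)_0|^2}{\vr_0},\quad \vr_0e(\vr_0,\vt_0),\quad \vr_0s(\vr_0,\vt_0)\ \in L^1(\Omega_0).
\end{equation}

\subsection{Weak formulation, main result}

We write $L^{r_1}L^{r_2}$ for the space of functions whose $L^{r_2}(\Omega_t)$ norm belongs to $L^{r_1}(0,T)$, and similarly $L^{r_1}W^{1,r_2}$. We set $D_t=\partial_t+\vu\cdot\Grad$. Test functions are Lipschitz on $[0,T]\times\R^3$ and vanish at $t=T$. A field $\vph$ is \emph{tangential} if $\vph\cdot\vn=0$ a.e.\ on $\Sigma$.

The renormalized continuity equation is
\begin{equation}\label{w1}
\int_{Q_T}\Big(B(\vr)D_t\varphi-\big(\vr B'(\vr)-B(\vr)\big)\Div\vu\,\varphi\Big)\dxdt=-\int_{\Omega_0}B(\vr_0)\varphi(0)\dx .
\end{equation}
It is required for all $B\in C[0,\infty)\cap C^1(0,\infty)$ with $B(0)=0$ such that $zB'(z)-B(z)$ is bounded and tends to $0$ as $z\to0$. This includes $B(z)=z$. The momentum equation is
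\begin{equation}\label{w2}
\int_{Q_T}\big(\vr\vu\cdot D_t\vph+p\,\Div\vph-\tS:\Grad\vph\big)\dxdt=-\int_{\Omega_0}(\vr\vu)_0\cdot\vph(0)\dx
\end{equation}
for all tangential $\vph$. The entropy inequality is
\begin{equation}\label{w3}
\int_{Q_T}\big(\vr sD_t\varphi-\kappa(\vt)\Grad\log\vt\cdot\Grad\varphi+\sigma\varphi\big)\dxdt\le-\int_{\Omega_0}\vr_0s(\vr_0,\vt_0)\varphi(0)\dx
\end{equation}
for all $\varphi\ge0$, where
\[
\sigma=\frac{\mu}{2\vt}|\tD\vu|^2+\frac\eta\vt|\Div\vu|^2+\kappa|\Grad\log\vt|^2 .
\]

The work of the wall in \eqref{i4} is expressed through volume integrals by multiplying \eqref{i2} by $\vV$. Let
\[
\mathcal E(\tau)=\int_{\Omega_\tau}\Big(\frac12\vr|\vu|^2+\vr e-\vr\vu\cdot\vV\Big)(\tau)\dx,
\]
and let $\mathcal E_0$ be the same expression formed from the initial data. The \emph{energy defect} is
\begin{equation}\label{defect}
\mathcal D(\tau)=\mathcal E_0-\mathcal E(\tau)+\int_{Q_\tau}\Big((\tS-\vr\vu\otimes\vu-p\tI):\Grad\vV-\vr\vu\cdot\partial_t\vV\Big)\dxdt .
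\end{equation}
The energy inequality of \cite{KMNW} is $\mathcal D\ge0$, while \eqref{i4} means $\mathcal D=0$.

\begin{Definition}\label{def}
A triple $(\vr,\vu,\vt)$ is a \emph{variational solution} if
\begin{itemize}
\item $\vr\ge0$ and $\vt>0$ a.e.\ in $Q_T$, and $\vr^{5/3},\ \vr|\vu|^2,\ \vt^4\in L^\infty L^1$;
\item $\vt,\ \log\vt\in L^2W^{1,2}$, and $\vr s,\ \vr s\vu,\ \mathbf q/\vt,\ \sigma\in L^1(Q_T)$;
\item $\vu\in L^{17/10}W^{1,17/10}$, and $(\vu-\vV)\cdot\vn=0$ on $\Gamma_t$ for a.a.\ $t$;
\item \eqref{w1}--\eqref{w3} hold, and $\mathcal D\geq0$ a.e.\ in $(0,T)$.
\end{itemize}
It satisfies the \emph{energy equality} if $\mathcal D=0$ a.e.\ in $(0,T)$.
\end{Definition}

\begin{Theorem}\label{Tm}
Let the domain, the constitutive functions and the data satisfy the hypotheses of Section \ref{hyp}. Assume that at least one of the following holds:
\begin{itemize}
\item[\rm(A)] $\alpha>1-\frac m5$;
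\item[\rm(B)] the moving domain is piecewise $C^{1,1}$.
\end{itemize}
Then for every $T>0$ problem \eqref{i1}--\eqref{i5} has a variational solution satisfying the energy equality. Moreover, $\vr\in L^r(Q_T)$ for some $r>\frac53$, and $\vu\in L^2W^{1,2}$ if $\alpha=1$. In case {\rm(B)},
\begin{equation}\label{weak116}
|\{(t,x)\in Q_T:\ \vr>\lambda\}|\le c\lambda^{-11/6}\qquad\text{for all }\lambda>0 .
\end{equation}
\end{Theorem}

For $m=3$, condition (A) reads $\alpha>\frac25$. For $m>5$ it is always satisfied. The setting of \cite{KMNW} satisfies both (A) and (B).

\section{Approximate problem}\label{p}

\subsection{Smooth domains and truncated coefficients}

Our starting point is the following result.

\begin{Theorem}[{\cite[Theorem 2.1]{KMNW}}]\label{TK}
Let $\Omega_0$ be a bounded domain of class $C^{2+\nu}$, and let $\vV\in C^1([0,T];C^3_c(\R^3;\R^3))$ be solenoidal near $\Sigma$. Let $\mu,\eta,\kappa\in C^1[0,\infty)$, with $\mu'$ bounded, satisfy \eqref{coef} for $\alpha=1$, $m=3$. Let the state equations and the data be as in Section \ref{hyp}. Then there is a triple with $\vu\in L^2W^{1,2}$ which satisfies Definition \ref{def} with $C^1$ test functions.
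\end{Theorem}

In \cite{KMNW} it is also assumed that $|\Omega_t|$ is bounded below and that $\kappa$ is the sum of a part comparable to $1+\vt$ and a part comparable to $1+\vt^3$. The first condition is automatic. For the second, split off a small multiple of $1+\vt$.

We apply the theorem only to $C^\infty$ domains. There Lipschitz test functions are admissible too. For scalar ones this follows by mollification. For a tangential $\vph$, let $\vph_\ep$ be its mollification, let $d=\dist(x,\Gamma_t)$, and let $g$ be a smooth cut-off with $g(0)=1$. Since $|\vph_\ep\cdot\Grad d|\le c(\ep+d)$ near $\Sigma$, the smooth tangential fields $\vph_\ep-g(d/\ep)(\vph_\ep\cdot\Grad d)\Grad d$ converge to $\vph$, and their derivatives converge boundedly a.e.

\begin{Lemma}\label{Ldom}
For large $j$ there are smooth moving domains $\Omega^j_t$, $0\le t\le T$, with lateral boundaries $\Sigma^j$, having the following properties.
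\begin{itemize}
\item[\rm(i)] They differ from $\Omega_t$ only within distance $c/j$ of $\Sigma$. In the charts \eqref{graph} they are given by uniformly Lipschitz functions $f_j\to f$.
\item[\rm(ii)] Let $b_0\in\{0,1\}$, and let $\mathbf b$ be a Lipschitz field on $[0,\infty)\times\R^3$ such that $(b_0,\mathbf b)$ is tangent to $\Sigma$ a.e. Then there are smooth $\mathbf b_j$ such that $(b_0,\mathbf b_j)$ is tangent to $\Sigma^j$, $\mathbf b_j\to\mathbf b$ uniformly, and $\nabla_{t,x}\mathbf b_j\to\nabla_{t,x}\mathbf b$ boundedly a.e. If $\mathbf b=0$ for $t\ge T$, then $\mathbf b_j(T)=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\omega$ be a smooth probability density on $\R^4$, positive exactly on the open unit ball centred at $(-1,0)$, and let $\omega_j=j^4\omega(j\,\cdot)$. A convolution with $\omega_j$ evaluated at time $t$ involves only later times. Put
\[
\chi(t,x)=1_{\Omega_t}(x),\qquad \chi_j=\chi*\omega_j,\qquad \Omega^j_t=\{x:\ \chi_j(t,x)>\tfrac12\}.
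\]
In a chart,
\[
-\partial_{x_3}\chi_j(z)=\int\omega_j\big(z-(\tau,y',f(\tau,y'))\big)\dd\tau\dd y' .
\]
Fix a smaller concentric ball carrying more than $\frac34$ of the mass of $\omega$. If $\frac14\le\chi_j(z)\le\frac34$, then the graph meets the corresponding rescaled ball. Hence the integrand is at least $c^{-1}j^4$ on a set of measure $c^{-1}j^{-3}$, and
\begin{equation}\label{nondeg}
|\Grad\chi_j|\ge-\partial_{x_3}\chi_j\ge c^{-1}j\qquad\text{on }\{\tfrac14\le\chi_j\le\tfrac34\}.
\end{equation}
Like $\chi$, the function $\chi_j$ is nonincreasing along all directions in a fixed cone around the $x_3$-axis. The implicit function theorem now gives (i). The set $\Omega^j_0$ is connected, since vertical segments in the charts join its points to a fixed compact connected subset of $\Omega_0$.

For (ii), let $r_j=(b_0,\mathbf b*\omega_j)\cdot\nabla_{t,x}\chi_j$. Tangency means that the measure $(b_0,\mathbf b)\cdot\nabla_{t,x}\chi$ vanishes. Therefore
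\[
r_j(z)=\int\omega_j(z-y)\big((\mathbf b*\omega_j)(z)-\mathbf b(y)\big)\cdot{\rm d}\Grad\chi(y).
\]
The measure $|\Grad\chi|$ gives mass at most $cj^{-3}$ to balls of radius $1/j$. So $|r_j|\le c$ and $|\nabla_{t,x}r_j|\le cj$. Take $F\in C_c^\infty(\frac14,\frac34)$ with $F(\frac12)=1$ and set
\[
\mathbf b_j=\mathbf b*\omega_j-F(\chi_j)\,r_j\frac{\Grad\chi_j}{|\Grad\chi_j|^2}.
\]
Then $(b_0,\mathbf b_j)\cdot\nabla_{t,x}\chi_j=0$ on $\Sigma^j$. By \eqref{nondeg} and $|\nabla^i\chi_j|\le cj^i$, the correction is $O(1/j)$ and its derivatives are bounded. It is supported within distance $c/j$ of $\Sigma$. This proves (ii).
\end{proof}

Applying (ii) to $(1,\vV)$, we obtain smooth fields $\vV_j$ whose flows carry $\Omega^j_0$ onto $\Omega^j_t$. Theorem \ref{TK} applies to these domains, although $\vV_j$ need not be solenoidal near $\Sigma^j$. Indeed, let $g$ solve the noncharacteristic linear problem
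\[
\Grad\chi_j\cdot\Grad g+g\Delta_x\chi_j=-\Div\vV_j\ \text{ near }\Sigma^j,\qquad g=0\ \text{ on }\Sigma^j .
\]
After cutting off, $\mathbf W=\vV_j+g\Grad\chi_j$ is an admissible field generating the same domains. Testing \eqref{w2} with $\vV_j-\mathbf W$ times a cut-off in time shows that both fields give the same defect \eqref{defect}. As data on $\Omega^j_0$ we take the restrictions of $\vr_0,(\vr\vu)_0,\vt_0$, extended outside $\Omega_0$ by $0,0,1$.

Next we truncate the coefficients. For large $\ell$ put $\vt_\ell=\min\{\vt,\ell\}$ and
\[
\mu_\ell=\mu(\vt_\ell)\frac{1+\vt}{1+\vt_\ell},\qquad \eta_\ell=\eta(\vt_\ell),\qquad \kappa_\ell=\kappa(\vt_\ell)\Big(\frac{1+\vt}{1+\vt_\ell}\Big)^3 .
\]
We modify these functions on $[0,\ell+1]$ by at most $1/\ell$ so that they become $C^1$ and $\eta_\ell$ stays nonnegative. For fixed $\ell$ they satisfy the assumptions of Theorem \ref{TK}. As $\ell\to\infty$ they converge locally uniformly to $\mu,\eta,\kappa$. With $\mathcal K=(1+\vt)^{3/2}(1+\vt_\ell)^{(m-3)/2}$ we have, uniformly in $\ell$,
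\begin{equation}\label{coefl}
\frac{1+\vt}{c(1+\vt_\ell)^{1-\alpha}}\le\mu_\ell\le c(1+\vt),\qquad 0\le\eta_\ell\le c(1+\vt),\qquad c^{-1}\mathcal K^2\le\kappa_\ell\le c\mathcal K^2 .
\end{equation}

\begin{Definition}
An \emph{approximate solution} is a variational solution with coefficients $\mu_\ell,\eta_\ell,\kappa_\ell$ and with $\vu\in L^2W^{1,2}$, either for $(\Omega^j_t,\vV_j)$ or for $(\Omega_t,\vV)$.
\end{Definition}

\subsection{Uniform bounds}\label{bounds}

We consider an approximate solution and drop the indices. The constants depend on the coefficients only through \eqref{coefl}, so they are independent of $j$ and $\ell$.

The total mass is constant by \eqref{w1}. By \eqref{w3}, for a.a.\ $\tau$,
\begin{equation}\label{totent}
\int_{\Omega_\tau}\vr s(\tau)\dx\ge\int_{\Omega_0}\vr_0s(\vr_0,\vt_0)\dx+\int_{Q_\tau}\sigma\dxdt .
\end{equation}
We combine this with $\mathcal D\ge0$. From \eqref{growth}, \eqref{sinf} and \eqref{coefl} we have $\vr s\le\frac12\vr e+c$, $p\le c(1+\vr e)$ and
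\begin{equation}\label{Sbound}
|\tS|\le c(1+\vt)\sqrt\sigma .
\end{equation}
Young's and Gronwall's inequalities then give
\begin{equation}\label{energy}
\esssup_{\tau\in(0,T)}\Big(\mathcal D(\tau)+\int_{\Omega_\tau}\big(\vr|\vu|^2+\vr^{5/3}+\vt^4\big)\dx\Big)+\int_{Q_T}\sigma\dxdt\le c .
\end{equation}

There is $\delta_0>0$ such that, for a.a.\ $t$,
\begin{equation}\label{sets}
|\{\vr(t)\ge\delta_0\}|\ge\delta_0,\qquad |\{\delta_0\le\vt(t)\le1/\delta_0\}|\ge\delta_0 .
\end{equation}
The first bound follows from \eqref{energy} and the conservation of mass. For the second, \eqref{sinf} lets us fix a real $L>s_\infty$ and $c_0>0$ such that $\int(\vr_0s(\vr_0,\vt_0)-L\vr_0)\dx\ge3c_0$, also for the data on $\Omega^j_0$ with $j$ large. By \eqref{totent},
\[
3c_0\le\int_{\Omega_t}\big(\vr(s_M-L)_++\tfrac43a\vt^3\big)\dx .
\]
The integrand is bounded in $L^{4/3}(\Omega_t)$, so $\{\vr>M\}$ contributes less than $c_0$ for large $M$. By Dini's theorem the integrand tends to $0$ as $\vt\to0$, uniformly for $\vr\in[0,M]$. So for small $\delta$ the set $\{\vt\ge\delta\}$ contributes at least $c_0$, and its measure is bounded below. Chebyshev's inequality removes the large values of $\vt$, and \eqref{sets} follows.

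Our domains are uniformly Lipschitz. Reflection in the charts gives extension operators which are bounded on Sobolev spaces uniformly in $t$ and $j$, with supports in a fixed ball. Also, for $1<r\le2$ and $A\subset\Omega_t$ with $|A|\ge\delta_0$,
\begin{equation}\label{korn}
\|v\|_{W^{1,2}}\le c\Big(\|\Grad v\|_{L^2}+\int_A|v|\dx\Big),\qquad \|\vv\|_{W^{1,r}}\le c\Big(\|\tD\vv\|_{L^r}+\int_A|\vv|\dx\Big),
\end{equation}
with uniform constants. To see the second inequality, recall from \cite{Re} that on a domain star-shaped with respect to a ball, $\|\vv-\pi\|_{W^{1,r}}\le c\|\tD\vv\|_{L^r}$ for some polynomial $\pi$ of degree at most two. Here $c$ depends only on $r$, the diameter and the radius of the ball. Each of our domains is a union of boundedly many such pieces, linked by overlaps of measure bounded below. It remains to note that any norm of $\pi$ is controlled by $\int_A|\pi|$. The first inequality is obtained in the same way.

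By \eqref{coefl} the gradients of $\vt$, $\log\vt$ and $\mathcal K$ are bounded by $c\sqrt\sigma$. Hence \eqref{energy}--\eqref{korn}, Sobolev's inequality and interpolation give
\begin{equation}\label{temp}
\|(\vt,\log\vt,\mathcal K)\|_{L^2W^{1,2}}+\|\vt\|_{L^3L^9}+\|\vt\|_{L^{17/3}(Q_T)}+\|\mathcal K\|_{L^{2+16/(3m)}(Q_T)}\le c .
\end{equation}
Put
\[
\gamma=\frac{1-\alpha}m\le\frac13,\qquad q=\frac6{3+\gamma},\qquad q^*=\frac6{1+\gamma}\ge\frac92 .
\]
Then $q^*$ is the Sobolev exponent of $q$, and (A) is equivalent to $q^*>5$. By \eqref{coefl} we have both $|\tD\vu|\le c\sqrt{\vt\sigma}$ and $|\tD\vu|\le c\mathcal K^\gamma\sqrt\sigma$. Using \eqref{korn} with $A=\{\vr\ge\delta_0\}$, we get
\begin{equation}\label{vel}
\|\vu\|_{L^{17/10}W^{1,17/10}}+\|\vu\|_{L^2W^{1,8/5}}+\|\vu\|_{L^{3/2}W^{1,q}}\le c,
\end{equation}
and $\|\vu\|_{L^2W^{1,2}}\le c$ if $\alpha=1$.

Finally, for some $r>1$,
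\begin{equation}\label{fluxes}
\|(\tS,\ \vr s,\ \vr s\vu,\ \kappa\Grad\log\vt)\|_{L^r(Q_T)}\le c .
\end{equation}
For $\tS$ use \eqref{Sbound}, and for the heat flux use $|\kappa\Grad\log\vt|\le c\mathcal K\sqrt\sigma$. The molecular entropy terms are controlled by \eqref{growth}, since $\sqrt\vr\,\vu$, $\vr\vu$ and $\log\vt$ are bounded in $L^\infty L^2$, $L^\infty L^{5/4}$ and $L^2L^6$. For $\vt^3\vu$, note that $\vt^3$ is bounded in $L^3L^{18/11}$ and $\vu$ in $L^2L^{24/7}$, and that $\frac{11}{18}+\frac7{24}<1$.

\subsection{Returning the lost energy as heat}

\begin{Proposition}\label{Pheat}
Fix large $j$ and $\ell$. For every $\delta>0$ there is an approximate solution on $\Omega^j_t$ with $|\{t:\mathcal D(t)>\delta\}|\le\delta$. In particular $\|\mathcal D\|_{L^1(0,T)}\le c\delta$.
\end{Proposition}

\begin{proof}
Start with a solution given by Theorem \ref{TK} and with $t_0=0$. Suppose we have an approximate solution on $(0,T)$ which was last restarted at $t_i$ and satisfies $|\{t<t_i:\mathcal D>\delta\}|\le(1-2^{-i})\delta$. If $I=\{t>t_i:\mathcal D>\delta\}$ is a null set, we stop.

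Otherwise choose $\tau=t_{i+1}\in I$ with $|I\cap(t_i,\tau)|\le2^{-i-1}\delta$. Such times form a set of positive measure. So we may also require that $\tau$ is a Lebesgue point of $\vr,\vr\vu,\vr s$ as functions with values in $L^1(\R^3)$, that $\vt(\tau)>0$ a.e., and that \eqref{energy} and the inequality \eqref{totent} started from $t_i$ hold at $\tau$. Then \eqref{w1}--\eqref{w3} hold on $(0,\tau)$ with the natural terminal terms.

Define the number $h>0$ by
\[
\int_{\Omega^j_\tau}\big(\vr e(\vr,\vt+h)-\vr e(\vr,\vt)\big)(\tau)\dx=\mathcal D(\tau).
\]
The left-hand side is continuous in $h$ and increases from $0$ to $\infty$. By \eqref{stab} and \eqref{energy} it is at most $c(h+h^4)$. Hence $h\ge h_\delta>0$, with $h_\delta$ independent of $i$.

The data $(\vr,\vr\vu,\vt+h)(\tau)$ satisfy \eqref{data}. On $(\tau,T)$ we replace our solution by the one which Theorem \ref{TK} provides for these data. Adding the weak formulations on $(0,\tau)$ and $(\tau,T)$ gives \eqref{w1} and \eqref{w2}. It also gives \eqref{w3}, because $\vr s$ increases with $\vt$. By the choice of $h$, the defect after $\tau$ equals the defect of the restarted solution, which is nonnegative. So the new triple is an approximate solution with the original data, and it obeys \eqref{energy} with the same constant.

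The total entropy does not decrease from one restart to the next. Each restart raises it by at least $\frac43ah_\delta^3\inf_t|\Omega^j_t|$. By \eqref{energy} it is bounded above just before each restart. Therefore the procedure stops after finitely many steps.
\end{proof}

\section{Estimates of the density up to the boundary}\label{d}

\begin{Proposition}\label{Pdens}
Consider an approximate solution. Assume either {\rm(A)}, or that {\rm(B)} holds and the domain is $\Omega_t$ itself. Then there are $r>1$, $r_0<q^*$ and $c$, independent of $j$ and $\ell$, such that
\begin{equation}\label{key}
\|\vr^{5/3}\|_{L^r(Q_T)}\le c,\qquad \|\vr\vu\,h\|_{L^r(Q_T)}\le c\|h\|_{L^{3/2}L^{r_0}}\quad\text{for every function }h .
\end{equation}
In the second case \eqref{weak116} holds with a uniform constant.
\end{Proposition}

Taking $h=|\vu|$, we see that $\vr|\vu|^2$ is bounded in $L^r(Q_T)$. The proof occupies the rest of this section. We omit ${\rm d}x{\rm d}t$ in integrals over subsets of $Q_T$.

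\subsection{Convex test functions}

For Lipschitz $\psi$ and $\Psi$ put
\[
\mathcal A[\psi,\Psi]=\vr D_t\psi+\vr\vu\cdot D_t\Psi+p\,\Div\Psi .
\]
Let $\zeta\ge0$ be Lipschitz and let $\zeta\Psi$ be tangential. We test the continuity equation with $\zeta\psi$ and the momentum equation with $\zeta\Psi$, both multiplied by a monotone cut-off near $t=T$. By \eqref{energy},
\begin{equation}\label{basic}
\int_{Q_T}\zeta\mathcal A[\psi,\Psi]\le c\|\zeta\|_{W^{1,\infty}}\|(\psi,\Psi)\|_{L^\infty}+\int_{Q_T}\zeta|\tS||\Grad\Psi| .
\end{equation}
Let $\Theta$ be the extension of $1+\vt$, which is bounded in $L^2(0,T;W^{1,2}(\R^3))$. By \eqref{Sbound},
\begin{equation}\label{SW}
\int_{Q_T}(1+|\tS|)\,w\le c\|\Theta w\|_{L^2(Q_T)}\qquad\text{for every }w\ge0 .
\end{equation}

For $\Lambda\ge1$ let $\mathcal C_\Lambda$ be the class of convex functions $\phi$ on $\R^4$ with
\[
|\partial_t\phi|\le\Lambda^{1/2},\qquad |\Grad\phi|\le1,\qquad \Grad^2\phi\le\Lambda\tI .
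\]
Let $\mathbf U=(1,\vu)$ and let $\nabla^2$ denote the Hessian in $(t,x)$. For smooth $\phi\in\mathcal C_\Lambda$,
\[
\mathcal H[\phi]:=\mathcal A[\partial_t\phi,\Grad\phi]=\vr\,\nabla^2\phi(\mathbf U,\mathbf U)+p\,\Delta_x\phi\ge0 .
\]
We have $|\Grad^2\phi|^2\le\Lambda\Delta_x\phi$. Integration by parts gives $\int_{\R^3}\Theta^2\Delta_x\phi\dx\le2\int_{\R^3}|\Theta||\Grad\Theta|\dx$. Hence \eqref{SW} yields
\begin{equation}\label{Sphi}
\int_{Q_T}|\tS||\Grad^2\phi|\le c\Lambda^{1/2}.
\end{equation}

The next lemma is a form of compensated integrability, cf.\ \cite{Se,HPZ}.

\begin{Lemma}\label{Lconv}
Let $O\subset Q_T$ be measurable and $K\ge1$. Suppose that $\int_O\mathcal H[\phi]\le K\Lambda^{1/2}$ for all $\Lambda\ge1$ and all smooth $\phi\in\mathcal C_\Lambda$. Then
\[
|O\cap\{\vr>\lambda\}|\le cK^{7/6}\lambda^{-11/6}\qquad\text{for all }\lambda\ge K .
\]
\end{Lemma}

\begin{proof}
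A convex function has a second order expansion a.e., and the Hessians of its mollifications converge a.e.\ to this pointwise Hessian. By Fatou's lemma the hypothesis extends to all $\phi\in\mathcal C_\Lambda$, with the pointwise Hessian in $\mathcal H$.

Let $A=O\cap\{\vr>\lambda\}$ have positive measure. Put
\[
\Lambda=(\lambda/K)^{1/3},\qquad C=[-\Lambda^{1/2},\Lambda^{1/2}]\times\{|y|\le1\}\subset\R^4 .
\]
By Brenier's theorem \cite{Br}, the gradient of a convex function $\phi_0$ transports the normalized Lebesgue measure on $A$ to that on $C$. We replace $\phi_0$ by the supremum of its supporting affine functions with slopes in $C$. This does not change the gradient a.e.\ in $A$, and now $\nabla\phi_0\in C$ a.e.\ in $\R^4$. By \cite[Theorem 4.4]{Mc},
\[
\det\nabla^2\phi_0=\frac{|C|}{|A|}\ge\frac{8\Lambda^{1/2}}{|A|}\qquad\text{a.e.\ in }A .
\]

We truncate the spatial Hessian by a double convolution as in \cite{LL}:
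\[
\phi(t,x)=\inf_y\sup_z\Big(\phi_0(t,z)-\frac\Lambda2|z-y|^2+\frac\Lambda2|x-y|^2\Big)\ge\phi_0(t,x).
\]
Both operations preserve convexity in $(t,x)$ and the Lipschitz constants in $t$ and in $x$. For fixed $t$, the function $\frac\Lambda2|x|^2-\phi$ is the double Legendre transform, that is the convex envelope, of the continuous superlinear function $\frac\Lambda2|x|^2-\phi_0$. In particular $\phi\in\mathcal C_\Lambda$.

Consider a point of $A$ where both functions have second order expansions and the determinant identity holds. If $\phi=\phi_0$ there, then $\nabla^2\phi\ge\nabla^2\phi_0$. The vector $\mathbf U$ and the three spatial unit vectors form a basis of determinant one. Hadamard's inequality in this basis gives $\det\nabla^2\phi\le\Lambda^3\nabla^2\phi(\mathbf U,\mathbf U)$. Thus
\[
\mathcal H[\phi]\ge\frac{\lambda}{\Lambda^3}\,\frac{8\Lambda^{1/2}}{|A|}=\frac{8K\Lambda^{1/2}}{|A|}.
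\]
By the hypothesis, such points fill at most one eighth of $A$.

If $\phi>\phi_0$ at the point, the convex envelope is affine on a segment having $x$ in its interior. Then $\Lambda$ is an eigenvalue of $\Grad^2\phi$, and $\mathcal H[\phi]\ge p\Lambda\ge c^{-1}\lambda^{5/3}\Lambda$. Consequently $\frac78|A|\lambda^{5/3}\Lambda\le cK\Lambda^{1/2}$, which is the claim.
\end{proof}

\subsection{Lipschitz walls}

Assume (A). Since $\vr\vu$ is bounded in $L^\infty L^{5/4}$, the second bound in \eqref{key} holds with any $r_0\in(5,q^*)$. In particular $\vr|\vu|^2$ is bounded in some $L^r$, $r>1$.

We first estimate the pressure near the wall, cf.\ \cite{Ku}. In a chart put $d=f-x_3$. Use \eqref{basic} with $\psi=0$, $\Psi=-\min\{d,\ep\}\mathbf e_3$ and a fixed cut-off $\zeta$ supported in the chart. As $\Div\Psi=1_{\{d<\ep\}}$, H\"older's inequality gives
\[
\int_{\{d<\ep\}}\zeta p\le c\ep+c\int_{\{d<\ep\}}\zeta\big(\vr+\vr|\vu|^2+|\tS|\big)\le c\ep^\beta
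\]
for some $\beta>0$ and all $\ep\in(0,1]$.

Next use \eqref{basic} with $(\psi,\Psi)=\nabla_{t,x}\phi$ and $\zeta=\min\{1,\dist(\cdot,\Sigma)/\ep\}$. By \eqref{Sphi}, Lemma \ref{Lconv} applies to $O=\{\dist(\cdot,\Sigma)\ge\ep\}$ with $K=c/\ep$. Together the two estimates give
\[
\int_{\{\vr>\lambda\}}\vr^{5/3}\le c\ep^\beta+c\ep^{-7/6}\lambda^{-1/6}\qquad\text{for }\lambda\ge c/\ep .
\]
With $\ep=\lambda^{-1/14}$ the right-hand side decays like a power of $\lambda$. This proves the first bound in \eqref{key}.

\subsection{Walls with edges and vertices}

Assume (B). Now the kinetic energy is only known to be bounded in $L^\infty L^1$, and cutting off near the wall costs too much. Instead we project the test functions onto the faces, edges and vertices.

Cover $\Ov\Omega_0$ by finitely many charts $Y_0$, where interior charts contain no planes. Take a subordinate partition of unity and transport it by the flow. Let $\zeta$ be one of the resulting functions, and let $Y(t,\cdot)=Y_0\circ\mathbf X(t,\cdot)^{-1}$. Near the support of $\zeta$, the maps $Y$, $\Grad Y$ and $(\Grad Y)^{-1}$ are Lipschitz in $(t,x)$, and
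\[
D_tY=\Grad Y\,(\vu-\vV).
\]

Let $\mathcal F$ be the set of planes of the chart, and let $\mathcal L$ be the set of intersections of nonempty subfamilies of $\mathcal F$. For $E\in\mathcal L$ let $N_E(t,x)$ be the orthogonal projection with kernel $(\Grad Y)^{-1}E$. It is Lipschitz in $(t,x)$. For $\ep\in(0,1]$ put
\[
d_E=\dist(Y,E),\qquad w_E=\frac1{\ep+d_E},\qquad g_E=1+p+\vr|N_E\vu|^2,\qquad g_0=1+p+\vr|\vu|^2 .
\]
The function $g_0$ is bounded in $L^1(Q_T)$, and $\vr\le c(1+p)$. By linear algebra,
\begin{equation}\label{alg}
|N_E\vu|\le|N_{E'}\vu|\ \text{ if }E'\subset E,\qquad d_{E\cap F}\le c(d_E+d_F),\qquad |D_td_E|\le c(1+|N_E\vu|).
\end{equation}
The last bound holds because the gradient of $\dist(\cdot,E)$ is orthogonal to $E$. If $E\subset F\in\mathcal F$, then $w_E\le w_F$. The trace theorem on the planes parallel to $F$ gives $\|\zeta\Theta w_F\|_{L^2}^2\le c/\ep$. So, by \eqref{SW},
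\begin{equation}\label{SwE}
\int_{Q_T}\zeta(1+|\tS|)\,w_E\le c\ep^{-1/2}.
\end{equation}

\begin{Lemma}\label{Lstrata}
For all $E\in\mathcal L$ and $\ep\in(0,1]$ we have $\displaystyle\int_{Q_T}\zeta\,w_Eg_E\le c\ep^{-1/2}$.
\end{Lemma}

\begin{proof}
By induction we may assume the claim for all $E'\in\mathcal L$ with $E'\subsetneq E$. Let
\[
R=N_E(\Grad Y)^{-1}Y .
\]
The matrix $N_E(\Grad Y)^{-1}$ has kernel $E$. So in this formula the last factor $Y$ may be replaced by its projection onto $E^\perp$, whose length is $d_E$. Hence $c^{-1}d_E\le|R|\le cd_E$, and
\[
\Grad R=N_E+O(d_E),\qquad D_tR=N_E(\vu-\vV)+O\big(d_E(1+|\vu|)\big).
\]
Put $J=(\ep^2+|R|^2)^{1/2}$, $\Psi_0=R/J$ and $H=J^{-1}(N_E-\Psi_0\otimes\Psi_0)$. Then
\[
\ep^2J^{-3}N_E\le H\le J^{-1}N_E,\qquad \Grad\Psi_0=H+O(1),\qquad D_t\Psi_0=H(\vu-\vV)+O(1+|\vu|).
\]
We have $\vu\cdot H(\vu-\vV)\ge\frac12\vu\cdot H\vu-c\tr H$ and $p-c\vr\ge\frac12(1+p)-c'$. Therefore
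\begin{equation}\label{A0}
\mathcal A[0,\Psi_0]\ge\tfrac12\ep^2J^{-3}g_E-cw_E-cg_0 .
\end{equation}

If $E\subset F\in\mathcal F$, then $R$ is tangent to the surface $\{d_F=0\}$. Indeed, there its tangent plane $(\Grad Y)^{-1}F$ contains both $(\Grad Y)^{-1}Y$ and $\ker N_E$. For the other planes we introduce
\[
\xi=\prod_{F\in\mathcal F,\ F\not\supset E}d_F\,w_{E\cap F}\in[0,1].
\]
Then $\zeta\xi\Psi_0$ is tangential. By \eqref{alg} and $|\vu\cdot\Psi_0|\le|N_E\vu|$,
\[
\big|\mathcal A[0,\xi\Psi_0]-\xi\mathcal A[0,\Psi_0]\big|\le c\sum_{E'\subsetneq E}w_{E'}g_{E'},\qquad |\Grad(\xi\Psi_0)|\le c(1+w_E).
\]
Now \eqref{basic}, \eqref{SwE}, \eqref{A0} and the induction hypothesis give
\[
\frac1\ep\int_{\{d_E\le\ep\}}\zeta\,\xi\,g_E\le c\ep^{-1/2}.
\]

Consider a point with $d_E\le\ep$. If $d_F\ge\ep$ for all $F\not\supset E$, then $\xi\ge c^{-1}$ by \eqref{alg}. Otherwise $d_{E\cap F}\le c\ep$ for some $F\not\supset E$, and then $g_E/\ep\le cw_{E\cap F}g_{E\cap F}$. Using the induction hypothesis once more, we obtain
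\[
\int_{\{d_E\le\ep\}}\zeta g_E\le c\ep^{1/2}.
\]
This holds for every $\ep\le1$, and trivially for $\ep>1$. Applying it to $2^i\ep$, $i\geq0$, and summing over the dyadic layers proves the lemma.
\end{proof}

Now let $\phi\in\mathcal C_\Lambda$ be smooth and let $\ep=1/\Lambda$. For $F\in\mathcal F$ and $\mathcal G\subset\mathcal F$ set
\[
\xi_F=(1-d_F/\ep)_+,\qquad \beta_{\mathcal G}=\prod_{F\in\mathcal G}\xi_F\prod_{F\notin\mathcal G}(1-\xi_F),\qquad \mathbb M=\sum_{\mathcal G\neq\emptyset}\beta_{\mathcal G}N_{\cap\mathcal G},\qquad \Psi=(\tI-\mathbb M)\Grad\phi .
\]
The functions $\beta_{\mathcal G}$ sum to one. On $\{d_F=0\}$ only families containing $F$ contribute, and for these the range of $\tI-N_{\cap\mathcal G}$ is tangent to $\{d_F=0\}$. So $\zeta\Psi$ is tangential. Moreover,
\[
\mathcal A[\partial_t\phi,\Psi]=\mathcal H[\phi]-\vr\,\nabla^2\phi\big(\mathbf U,(0,\mathbb M\vu)\big)-\vr\,\Grad\phi\cdot(D_t\mathbb M)\vu-p\,\Div(\mathbb M\Grad\phi).
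\]

At a given point let $\mathcal G_0=\{F:d_F\le\ep\}$. Near this point only subfamilies of $\mathcal G_0$ contribute. If $\mathcal G_0$ is empty, then $\mathbb M=0$ nearby. Otherwise let $E=\cap\mathcal G_0$. By \eqref{alg} we have $\Lambda\le cw_E$ and
\[
|\mathbb M\vu|\le|N_E\vu|,\qquad |\Grad\mathbb M|\le c\Lambda,\qquad |(D_t\mathbb M)\vu|\le c\Lambda(1+|N_E\vu|)^2+c(1+|\vu|)^2 .
\]
Since $\phi$ is convex,
\[
\big|\nabla^2\phi\big(\mathbf U,(0,\mathbb M\vu)\big)\big|\le\tfrac12\nabla^2\phi(\mathbf U,\mathbf U)+\tfrac\Lambda2|\mathbb M\vu|^2 .
\]
Altogether,
\[
\mathcal A[\partial_t\phi,\Psi]\ge\tfrac12\mathcal H[\phi]-c\sum_{E\in\mathcal L}w_Eg_E-cg_0,\qquad |\Grad\Psi|\le c|\Grad^2\phi|+c\sum_{E\in\mathcal L}w_E .
\]
From \eqref{basic}, \eqref{Sphi}, \eqref{SwE} and Lemma \ref{Lstrata} we conclude that $\int_{Q_T}\zeta\mathcal H[\phi]\le c\Lambda^{1/2}$. We sum over the partition of unity and apply Lemma \ref{Lconv} with $O=Q_T$. This gives \eqref{weak116}.

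In particular $\vr$ is bounded in $L^{20/11}(Q_T)$, so $\vr\vu=\sqrt\vr\,\sqrt\vr\,\vu$ is bounded in $L^{40/11}L^{40/31}$. Since $\frac{11}{40}+\frac23<1$, the second bound in \eqref{key} holds with any $r_0\in(\frac{40}9,\frac92)$. Proposition \ref{Pdens} is proved. \qed

\section{Limit passages}\label{s}

We perform two limits, by the same argument.
\begin{itemize}
\item[(I)] We fix $\ell$ and let $j\to\infty$ in the solutions given by Proposition \ref{Pheat} with $\delta=1/j$. For fixed $\ell$, \eqref{coefl} also holds with $(\alpha,m)$ replaced by $(1,3)$ and a constant depending on $\ell$. So Proposition \ref{Pdens} is available through case (A).
\item[(II)] On $\Omega_t$ itself we let $\ell\to\infty$ in the solutions obtained from (I), which will have $\mathcal D=0$.
\end{itemize}
In both cases we denote the sequence by $(\vr_n,\vu_n,\vt_n)$ and the space-time domains by $Q^n_T$. We pass to subsequences without mention, and a bar denotes a weak limit.

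\subsection{Consequences of the uniform bounds}

We extend $\vu_n$ by the extension operator, and $\vr_n$ by zero. Let $\vr,\vu,\vt$ be the weak limits. By Section \ref{bounds} and Proposition \ref{Pdens}, the quantities
\begin{equation}\label{list}
\vr_n,\quad \vr_n\vu_n,\quad \vr_n\vu_n\otimes\vu_n,\quad p_n,\quad \vr_ne_n,\quad \tS_n,\quad \vr_ns_n,\quad \vr_ns_n\vu_n,\quad \kappa_n\Grad\log\vt_n,
\end{equation}
extended by zero, are bounded in $L^r((0,T)\times\R^3)$ for some $r>1$. Thus nothing concentrates on $\Sigma$. By Lemma \ref{Ldom}(i) it suffices to identify their weak limits on cylinders $O=I\times U\Subset Q_T$. We use a variant of \cite[Lemma 5.1]{Li}.

\begin{Lemma}\label{Lprod}
Let $g_n\rightharpoonup g$ and $h_n\rightharpoonup h$ in $L^r(O)$, $r>1$, and let $g_nh_n$ be bounded in $L^r(O)$. Suppose that $\int g_n\xi\dx$ is bounded in $BV_{\rm loc}(I)$ for each $\xi\in C^\infty_c(U)$, and that
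\begin{equation}\label{transl}
h_n(t,x+y)-h_n(t,x)\to0\quad\text{in }L^1_{\rm loc}(O)\text{ as }y\to0,\text{ uniformly in }n .
\end{equation}
Then $g_nh_n\rightharpoonup gh$.
\end{Lemma}

\begin{proof}
First let $h_n$ be uniformly bounded, and let $\zeta=\zeta_1(t)\zeta_2(x)\in C^\infty_c(O)$. By \eqref{transl}, mollifying $h_n$ in $x$ changes $\int\zeta g_nh_n$ by a uniformly small amount. Move the mollifier onto $\zeta g_n$. The result converges strongly in $L^1$ by the $BV$ bound, and the claim follows. In general, apply this to the truncations of $h_n$ at height $k$. The error is at most $\int_{\{|h_n|>k\}}|g_nh_n|$, which tends to $0$ as $k\to\infty$, uniformly in $n$.
\end{proof}

Let $\mathcal B$ be the class of $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported. The $BV$ condition holds for $\vr_n$, $\vr_n\vu_n$ and $b(\vr_n)$, $b\in\mathcal B$, by \eqref{w1} and \eqref{w2}. It holds for $\vr_ns_n$ by \eqref{w3}: for $\xi\ge0$ the integral is bounded in $L^1(I)$ and is monotone up to a term bounded in $W^{1,1}(I)$. Taking $h_n=\vu_n$, we get
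\begin{equation}\label{conv}
\Ov{\vr\vu}=\vr\vu,\qquad \Ov{\vr\vu\otimes\vu}=\vr\vu\otimes\vu,\qquad \Ov{b(\vr)\vu}=\Ov{b(\vr)}\,\vu .
\end{equation}

\subsection{Pointwise convergence of the temperature}

We follow the idea of \cite[Section 3.6.2]{FN}. By the bound on $\log\vt_n$, the Young measure of $(\vr_n,\vt_n)$ is a probability measure on $[0,\infty)\times(0,\infty)$ at a.a.\ points. Apply Lemma \ref{Lprod} to $b(\vr_n)$ and $G(\vt_n)$, with $b\in\mathcal B$ and $G$ bounded and Lipschitz. It shows that this measure is a product $\nu_{t,x}\otimes\nu'_{t,x}$.

Apply the lemma next to $\vr_ns_n$ and $\arctan\vt_n$. It shows that the functions
\[
\theta\mapsto\int z\,s(z,\theta)\dd\nu_{t,x}(z)\qquad\text{and}\qquad\theta\mapsto\arctan\theta
\]
have zero covariance with respect to $\nu'_{t,x}$. Both are strictly increasing, the first because of the radiative term. Hence $\nu'_{t,x}$ is a Dirac mass. With \eqref{temp} we obtain
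\begin{equation}\label{tconv}
\vt_n\to\vt>0\quad\text{a.e.\ in }Q_T\text{ and in }L^5_{\rm loc}(Q_T).
\end{equation}

\subsection{Pointwise convergence of the density}

Below, $\Cov$ and $\Var$ denote covariance and variance with respect to $\nu=\nu_{t,x}$. We regard $p$ as the function $p(\cdot,\vt(t,x))$ and write $\Ov b=\Ov{b(\vr)}$. The first assertion of the next lemma is the effective viscous flux identity of \cite{Li,FN}.

\begin{Lemma}\label{Lflux}
For every $b\in\mathcal B$,
\begin{equation}\label{flux}
\Cov(p,b)=\big(\tfrac43\mu(\vt)+\eta(\vt)\big)\big(\Ov{b(\vr)\Div\vu}-\Ov b\,\Div\vu\big)\qquad\text{a.e.\ in }Q_T,
\end{equation}
where $\mu,\eta$ are the limit coefficients. Moreover, $\Var(p)^{1/2}\in L^{34/23}(Q_T)$.
\end{Lemma}

\begin{proof}
Let $g_n=b(\vr_n)-\Ov b$. By \eqref{w1} and \eqref{conv},
\[
\partial_tg_n+\Div\big(g_n\vu_n+\Ov b(\vu_n-\vu)\big)=f_n\qquad\text{in }(0,T)\times\R^3,
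\]
with $f_n$ bounded in $L^{3/2}(0,T;L^q)$ and all supports in a fixed ball. Put $\vv_n=\Grad\Delta^{-1}g_n$ and $\mathcal R=\Grad^2\Delta^{-1}$. The functions $g_n$ are bounded, weakly equicontinuous in time, and tend weakly to $0$. Hence $\vv_n\to0$ locally uniformly, and $\Grad\vv_n=\mathcal Rg_n$ is bounded in $L^\infty(0,T;L^r)$ for all $1<r<\infty$.

Consider
\[
\mathbf h_n=\partial_t\vv_n+(\vu_n\cdot\Grad)\vv_n=\Grad\Delta^{-1}f_n-\mathcal R[\Ov b(\vu_n-\vu)]+\big((\mathcal Rg_n)\vu_n-\mathcal R[g_n\vu_n]\big).
\]
By \eqref{vel} this sequence is bounded in $L^{3/2}(0,T;L^{r_0}_{\rm loc})$. It tends weakly to $0$, as one sees by moving the derivatives off $\vv_n$ in the first expression.

It also satisfies \eqref{transl}. The first term on the right has gradient bounded in $L^{3/2}(0,T;L^q)$. For the second, use that $\mathcal R$ commutes with translations and that $\Ov b$ is a fixed bounded function. In the third, mollifying $\vu_n$ in $x$ produces a uniformly small error, and the commutator of $\mathcal R$ with a smooth compactly supported function maps $L^2$ into $W^{1,2}$. Therefore \eqref{key} and Lemma \ref{Lprod} give $\vr_n\vu_n\cdot\mathbf h_n\rightharpoonup0$.

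Let $0\le\zeta\in C_c^\infty(O)$. By \eqref{key} and mollification, $\zeta\vv_n$ is admissible in \eqref{w2}. The terms with derivatives of $\zeta$ tend to $0$, so
\begin{equation}\label{raw}
\int_O\zeta\Cov(p,b)=\lim_{n\to\infty}\int_O\zeta p_ng_n=\lim_{n\to\infty}\int_O\zeta\,\tS_n:\Grad\vv_n .
\end{equation}
Since $\Grad\vv_n$ is symmetric with trace $g_n$,
\begin{align*}
\tD\vu_n:\Grad\vv_n-\tfrac43g_n\Div\vu_n&=2\,\Div\big((\vv_n\cdot\Grad)\vu_n-\vv_n\Div\vu_n\big),\\
|\Grad\vv_n|^2-g_n^2&=\Div\big((\vv_n\cdot\Grad)\vv_n-\vv_ng_n\big).
\end{align*}
Thus the left-hand sides tend weakly to $0$, the first in $L^{3/2}(O)$ and the second in $L^2(O)$. By \eqref{tconv} the viscosities converge strongly in $L^5(O)$. Inserting the first identity into \eqref{raw} gives \eqref{flux}.

Let the finite measure $\Ov\sigma$ on $Q_T$ be the weak-$*$ limit of $\sigma_n$. From \eqref{raw}, \eqref{Sbound} and the second identity,
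\[
\int_O\zeta\Cov(p,b)\le c\Big(\int_O\zeta\dd\Ov\sigma\Big)^{1/2}\Big(\int_O\zeta(1+\vt)^2\Var(b)\Big)^{1/2}.
\]
Let $\sigma_*$ be the density of the absolutely continuous part of $\Ov\sigma$. Lebesgue differentiation gives
\[
\Cov(p,b)\le G\Var(b)^{1/2}\quad\text{a.e.},\qquad G=c(1+\vt)\sqrt{\sigma_*}\in L^{34/23}(Q_T).
\]
Use this for a countable uniformly dense subset of $\mathcal B$. At a.a.\ points it then extends to $b=\min\{p_M(\cdot,\vt),k\}$. For this $b$, both $b$ and $p-b$ are nondecreasing, so $\Var(b)\le\Cov(p,b)$. Hence $\Var(b)\le G^2$. Letting $k\to\infty$ gives $\Var(p)\le G^2$.
\end{proof}

By \eqref{modulus} and Lemma \ref{Lflux},
\[
\Big(\iint|z-y|^{10/3}\dd\nu(z)\dd\nu(y)\Big)^{3/10}\le c\big(\vt^{3/2}+\Var(p)^{3/10}\big)\in L^{170/69}(Q_T).
\]
Since $\frac{17}7<\frac{170}{69}<\frac{10}3$, it follows that
\begin{equation}\label{osc}
\int_{Q_T}\iint|z-y|^{17/7}\dd\nu(z)\dd\nu(y)\dxdt<\infty .
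\end{equation}
The exponent $\frac{17}7$ is conjugate to the exponent $\frac{17}{10}$ in \eqref{vel}. So we can conclude by the oscillation defect argument of \cite{Fe}.

Let $T_k\in\mathcal B$ be concave and nondecreasing, with $T_k(z)=z$ for $z\le k$. Then
\[
\partial_t\Ov{T_k}+\Div(\Ov{T_k}\vu)=F_k:=\Ov{(T_k(\vr)-\vr T_k'(\vr))\Div\vu}\qquad\text{in }(0,T)\times\R^3,
\]
with initial value $T_k(\vr_0)$. As $\Ov{T_k}$ is bounded, this equation can be renormalized \cite{DL} by any $b\in\mathcal B$. The right-hand side becomes $b'(\Ov{T_k})F_k$. Let $b'$ be supported in $[0,M]$ and let $k\ge2M$. Where $\Ov{T_k}\le M$,
\[
0\le T_k(z)-zT_k'(z)\le2\big(T_k(z)-\Ov{T_k}\big)1_{\{z>k\}}\le2\cdot1_{\{z>k\}}\int|z-y|\dd\nu(y).
\]
H\"older's inequality, \eqref{vel} and \eqref{osc} give
\[
\|b'(\Ov{T_k})F_k\|_{L^1}\le c\Big(\int_{Q_T}\iint_{\{z>k\}}|z-y|^{17/7}\dd\nu\dd\nu\dxdt\Big)^{7/17}\to0\qquad\text{as }k\to\infty .
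\]
Since $\Ov{T_k}\to\vr$ in $L^1$, the limit satisfies \eqref{w1} for all $B\in\mathcal B$. By \eqref{conv} it also does so for $B(z)=z$.

It follows that \eqref{w1} holds for the convex function $L_k(z)=z\int_1^zT_k(y)y^{-2}\dd y$. Indeed, if $T_k$ is cut off near $0$, then $L_k$ becomes the sum of a linear function and an element of $\mathcal B$, and the cut-off is removed by dominated convergence. Note that $zL_k'-L_k=T_k$. We use \eqref{w1} with $B=L_k$ and test functions depending only on $t$, both for $\vr_n$ and for $\vr$. Subtracting and using \eqref{flux}, we find for a.a.\ $\tau$
\[
\int_{\Omega_\tau}\big(\Ov{L_k(\vr)}-L_k(\vr)\big)(\tau)\dx+\int_{Q_\tau}\frac{\Cov(p,T_k)}{\frac43\mu+\eta}\dxdt=\int_{Q_\tau}\big(T_k(\vr)-\Ov{T_k}\big)\Div\vu\dxdt .
\]
The first term is nonnegative. The difference $T_k(\vr)-\Ov{T_k}$ tends to $0$ a.e.\ and is dominated by $\iint|z-y|\dd\nu\dd\nu\in L^{17/7}(Q_T)$. So the right-hand side tends to $0$ as $k\to\infty$. By Fatou's lemma,
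\[
\iint\big(p(z,\vt)-p(y,\vt)\big)(z-y)\dd\nu(z)\dd\nu(y)=0\qquad\text{a.e.\ in }Q_T .
\]
As $p$ is strictly increasing in the density, $\nu$ is a Dirac mass. Thus
\begin{equation}\label{rconv}
\vr_n\to\vr\qquad\text{a.e.\ in }Q_T .
\end{equation}

\subsection{The limit system and conclusion of the proof}

By \eqref{conv}, \eqref{tconv}, \eqref{rconv} and Egorov's theorem, each quantity in \eqref{list} converges weakly in $L^r((0,T)\times\R^3)$ to the corresponding expression in $(\vr,\vu,\vt)$, extended by zero. The initial terms converge by dominated convergence. This gives \eqref{w1} for all admissible $B$.

It also gives \eqref{w2}. In the limit (I) we extend a tangential test function $\vph$ by zero for $t>T$ and use the fields $\vph_j$ provided by Lemma \ref{Ldom}(ii) with $b_0=0$.

For \eqref{w3} we need $\int_{Q_T}\sigma\varphi\le\liminf\int_{Q_T^n}\sigma_n\varphi$. This follows from convexity on compact sets where $\vt_n\to\vt$ uniformly and $\log\vt$ is bounded. Such sets exhaust $Q_T$ up to a null set.

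The impermeability condition is equivalent to $\int_{Q_T^n}\Div(\psi(\vu_n-\vV_n))\dxdt=0$ for all smooth $\psi$, where $\vV_n$ is the field moving $Q^n_T$. In this form it passes to the limit. The bounds of Section \ref{bounds} and Proposition \ref{Pdens} give the integrability required in Definition \ref{def}.

Finally, the energy density and all integrands in \eqref{defect} converge weakly in $L^1((0,T)\times\R^3)$, because the derivatives of $\vV_n$ converge boundedly a.e. Hence $\mathcal D_n\rightharpoonup\mathcal D$ in $L^1(0,T)$. Since $\|\mathcal D_n\|_{L^1}\to0$, we have $\mathcal D=0$.

So for each large $\ell$, the limit (I) produces an approximate solution on $\Omega_t$ with $\mathcal D=0$. The limit (II) then produces a variational solution of the original problem with the energy equality. The remaining assertions of Theorem \ref{Tm} are inherited from Section \ref{bounds} and Proposition \ref{Pdens}. \qed

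\section{Discussion}\label{disc}

\begin{itemize}
\item A cylinder $G\times(0,L(t))$ closed by a piston, with $G\subset\R^2$ of class $C^{1,1}$ and $0<L\in C^{1,1}$, falls under case (B). It is therefore covered for constant viscosity.

\item The estimates of Section \ref{d} do not use the way the solution was constructed. In particular they hold for every approximate solution, whether or not it loses energy.

\item The theorem asserts that \emph{some} solution satisfies the energy equality. We do not claim this for every solution in the sense of \cite{KMNW}.

\item We have not been able to treat a general Lipschitz wall when $\alpha\le1-\frac m5$, that is $\alpha\le\frac25$ for $m=3$. Lemma \ref{Lconv} still rules out concentration of energy in the interior. At the boundary, however, our argument needs many tangential Lipschitz fields, and a wall which is rough at every scale need not carry them.
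\end{itemize}

\end{document}
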